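\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumitem,mathtools,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{algorithm}{Algorithm}

\setlist[enumerate]{label=\upshape{(\arabic*)}, leftmargin=*}

\newcommand\famA{\mathcal{A}}
\newcommand\famB{\mathcal{B}}
\newcommand\famS{\mathcal{S}}
\newcommand\famY{\mathcal{Y}}
\newcommand\setF{\mathbb{F}}
\newcommand\Oh{\mathcal{O}}
\newcommand\w{\mathsf{w}}
\DeclareMathOperator\an{an}
\DeclareMathOperator\conv{conv}

\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[Maximum independent set in filament graphs]{Polynomial-time maximum independent set in filament graphs without a representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

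\begin{abstract}
An interval filament graph is the intersection graph of curves each of which joins the two ends of an interval on a horizontal line and stays above that interval.
Gavril showed in 2000 how to find a maximum weight independent set in such a graph, and more generally in a subtree overlap graph, in polynomial time when a representation is supplied.
However, finding an interval filament representation is NP-hard.
We give a polynomial-time algorithm for both classes that needs only the graph.
More generally, for every fixed $k$, the algorithm works on all graphs having a tree decomposition in which no bag contains an asteroidal set of more than $k$ vertices, and it does not need the decomposition either.
This is a common generalization of the known results for bounded asteroidal number and for bounded tree-independence number.
\end{abstract}

\maketitle

\section{Introduction}

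An \emph{interval filament} is a curve that joins two points $(\ell,0)$ and $(r,0)$ and is contained in the half-strip $[\ell,r]\times[0,\infty)$.
In 2000, Gavril~\cite{Gav00} introduced \emph{interval filament graphs}, the intersection graphs of such curves, as a common generalization of circle graphs, polygon-circle graphs, chordal graphs, and cocomparability graphs.
Replacing intervals by subtrees of a tree, he obtained the wider class of subtree filament graphs.
Enright and Stewart~\cite{ES07} proved that these are exactly the \emph{subtree overlap graphs}: their vertices correspond to subtrees of a tree, and two vertices are adjacent when the subtrees intersect but neither contains the other.

Extending his algorithm for circle graphs~\cite{Gav73}, Gavril~\cite{Gav00} showed that a maximum weight independent set in these graphs can be found in polynomial time.
His algorithm and its later variants \cite{BW21,CS03} must be told which objects are nested in which.
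For some subclasses, this information can be computed from the graph.
A recent example is the class of Burling graphs, for which Rzążewski and Walczak~\cite{RW24} construct a representation in polynomial time and then run Gavril's algorithm on it.
For interval filament graphs this route is closed unless $\mathsf{P}=\mathsf{NP}$, because Pergel~\cite{Per07} proved that recognizing them is NP-complete.

Whether a problem stays tractable when the representation is withheld is a standard question about a graph class; see \cite{RS03,Spi03}.
For independent sets in interval filament graphs, to our knowledge, it has been open since Gavril's paper.
An, Oh, and Xue~\cite{AOX24} record it as open for the larger class of outerstring graphs, and they settle the case when a fixed biclique is excluded as a subgraph.
General results that apply to all string graphs give a subexponential-time exact algorithm~\cite{BR19} and a quasi-polynomial-time approximation scheme~\cite{BC26}.
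We answer the question for both of Gavril's classes.

\begin{theorem}
\label{thm:filament}
A maximum weight independent set in a subtree overlap graph, and in particular in an interval filament graph, can be found in polynomial time when the input consists of the graph and the weights only.
\end{theorem}

The proof uses one combinatorial property of these graphs.
An independent set $Q$ in a graph $G$ is \emph{asteroidal} if for every $v\in Q$, all vertices of $Q-\{v\}$ lie in the same component of $G-N[v]$.
We define the \emph{tree-asteroidal number} of $G$ as the least $k$ such that $G$ has a tree decomposition in which no bag contains an asteroidal set of $G$ of size greater than $k$.
Subtree overlap graphs have tree-asteroidal number at most $2$.

This parameter is bounded from above by two well-studied ones.
The first is the \emph{asteroidal number}, the maximum size of an asteroidal set.
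The second is the \emph{tree-independence number} \cite{DMS24,Yol18}, defined as above with all independent sets in place of asteroidal sets.
A bound on either one makes the maximum weight independent set problem polynomial-time solvable, by the results of Broersma, Kloks, Kratsch, and Müller~\cite{BKKM99} and of \cite{DFG+24,DMS24,Yol18}, respectively.
Both are unbounded already on circle graphs, which include all trees and all complete bipartite graphs.
Our main result covers all these cases.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that, given an integer\/ $k\geq 1$ and an\/ $n$-vertex graph\/ $G$ with rational vertex weights of total bit length\/ $b$, runs in time\/ $n^{\Oh(k)}b^{\Oh(1)}$ and returns an independent set in\/ $G$.
If\/ $G$ has tree-asteroidal number at most\/ $k$, then this set has maximum weight.
\end{theorem}

Our starting point is the idea behind the recognition algorithm in~\cite{RW24}.
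The objects nested in an object $v$ form a union of components of $G-N[v]$, and there are only polynomially many such components, all of which can be listed without knowing the representation.
For Burling graphs, one can go on to decide which components lie inside $v$.
Here we never make this decision.
Instead, we show that the neighborhoods of these components account for all of a suitable tree decomposition except for one ``convex'' set in each bag.
We do not find the convex sets either.
We prove that whether an independent set avoids such a set is a linear function of a short vector that we can compute.
Linear algebra then lets us maintain a small family of independent sets that serves all possible bags at once.

Several other ingredients are borrowed.
Decomposing a graph along asteroidal subsets of a solution comes from~\cite{BKKM99}.
Tree decompositions tailored to an optimal solution underlie the method of potential maximal cliques \cite{ACP+24,BT01,FV10,LVV14}, which, unlike our algorithm, lists the bags or containers for them.
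Keeping a maximum weight basis of partial solutions is the rank-based approach of Bodlaender, Cygan, Kratsch, and Nederlof~\cite{BCKN15}.
Our way of merging two independent sets is a crossover operation of the kind used in genetic algorithms \cite{AOT97,WHH09}.

Section~\ref{sec:prelims} bounds the tree-asteroidal number of overlap graphs and introduces convex sets.
Section~\ref{sec:decomposition} constructs the tree decomposition that guides the analysis, and Section~\ref{sec:representative} develops the linear algebra.
The algorithm is given and analyzed in Section~\ref{sec:mis}.
Section~\ref{sec:conclusion} collects further consequences and open problems.

\section{Overlap graphs and convex sets}
\label{sec:prelims}

Throughout, $G$ is a graph with vertex set $V$ of size $n\geq 2$.
For $S\subseteq V$, we write $N(S)$ for the set of vertices outside $S$ that have a neighbor in $S$, and $N[S]$ for $S\cup N(S)$, omitting the braces when $S$ is a single vertex.
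Neighborhoods in other graphs carry a subscript.
The \emph{components} of a set $S\subseteq V$ are the vertex sets of the connected components of $G[S]$, and $S$ is \emph{connected} if it has exactly one component.

A \emph{tree decomposition} of a graph consists of a tree $T$ and a set of vertices, called a \emph{bag}, for every node of $T$.
The ends of every edge must share a bag, and the nodes whose bags contain any given vertex must form a non-empty subtree of $T$.

We say that a vertex $v$ \emph{splits} two vertices $x$ and $y$ if they lie in distinct components of $V-N[v]$.
Thus an independent set is asteroidal if and only if none of its members splits two others.
In particular, subsets of asteroidal sets are asteroidal.
For $B\subseteq V$, let $\an(B)$ be the maximum size of an asteroidal set of $G$ contained in $B$.
Splitting always refers to the whole graph $G$, not to $G[B]$.

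Let $H$ be a graph on $V$.
We call $G$ an \emph{overlap graph over} $H$ if there is a strict partial order $\prec$ on $V$ such that
\begin{itemize}
\item $u\prec v$ implies $N_H[u]\subseteq N_H[v]$;
\item the edges of $G$ are exactly the edges of $H$ whose ends are incomparable in $\prec$.
\end{itemize}
Up to complementation, this is Gavril's notion of a mixed graph.
He proved that interval filament graphs are overlap graphs over interval graphs~\cite{Gav00}.
The overlap graph of any family of non-empty sets is an overlap graph over the intersection graph of that family: take $\prec$ to be inclusion, with equal sets ordered arbitrarily.
Hence subtree overlap graphs are overlap graphs over chordal graphs.
A chordal graph has a tree decomposition whose bags are its maximal cliques, so its tree-independence number is $1$.

The first paragraph of the next proof is the counterpart of \cite[Lemma~5]{RW24}.

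\begin{lemma}
\label{lem:overlap}
If\/ $G$ is an overlap graph over a graph\/ $H$ of tree-independence number at most\/ $h$, then\/ $G$ has tree-asteroidal number at most\/ $2h$.
\end{lemma}

\begin{proof}
For every vertex $v$, the set $\{x\in V\colon x\prec v\}$ is a union of components of $V-N[v]$.
Indeed, it is disjoint from $N[v]$.
Moreover, suppose $x\prec v$ and $y\in N(x)-N[v]$.
Then $y\in N_H[x]\subseteq N_H[v]$, so $yv$ is an edge of $H$ but not of $G$, and therefore $y$ and $v$ are comparable.
If $v\prec y$, then $x\prec y$, although $xy$ is an edge of $G$.
So $y\prec v$.

Consequently, if $x\prec v\prec y$, then $v$ splits $x$ and $y$.
An asteroidal set $Q$ thus contains no chain of size $3$, so its minimal elements and its remaining elements form two antichains.
An antichain that is independent in $G$ is independent in $H$.
Take a tree decomposition of $H$ in which no bag contains an independent set of $H$ of size greater than $h$.
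It is also a tree decomposition of $G$, and each of its bags $B$ satisfies $\an(B)\leq 2h$.
\end{proof}

Call a set $K\subseteq V$ \emph{convex} if every vertex that splits two vertices of $K$ belongs to $K$.
The sets $\emptyset$ and $V$ are convex, and so is every intersection of convex sets.
Hence every set $Q\subseteq V$ has a smallest convex superset $\conv(Q)$.
It can be computed in polynomial time by adding splitting vertices for as long as possible.
We need two sources of convex sets.

\begin{lemma}
\label{lem:neighborhood}
If\/ $C$ is connected, then\/ $N[C]$ is convex.
\end{lemma}

\begin{proof}
Let $v\notin N[C]$ and $x,y\in N[C]-N[v]$.
The set $C\cup\{x,y\}$ is connected and disjoint from $N[v]$, so $v$ does not split $x$ and $y$.
\end{proof}

A \emph{minimal triangulation} of $G$ is a chordal graph on $V$ whose edge set contains that of $G$ and is inclusion-minimal with this property.

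\begin{theorem}[Bouchitté and Todinca~\cite{BT01}]
\label{thm:pmc}
If\/ $\Omega$ is a maximal clique of a minimal triangulation of\/ $G$, then
\begin{enumerate}
\item no component\/ $C$ of\/ $V-\Omega$ satisfies\/ $N(C)=\Omega$;
\item any two distinct vertices of\/ $\Omega$ are adjacent in\/ $G$ or both belong to\/ $N(C)$ for some component\/ $C$ of\/ $V-\Omega$.
\end{enumerate}
\end{theorem}

\begin{lemma}
\label{lem:convex-bags}
If\/ $G$ has tree-asteroidal number at most\/ $k$, then it has a tree decomposition in which every bag\/ $B$ is convex and satisfies\/ $\an(B)\leq k$.
\end{lemma}

\begin{proof}
Take a tree decomposition witnessing the assumption, and turn every bag into a clique.
The resulting graph is chordal, so it contains a minimal triangulation $G'$ of $G$.
Every clique of $G'$ lies in one of the original bags, by the Helly property of subtrees.
The maximal cliques of $G'$ are the bags of a tree decomposition of $G$, so it suffices to show that each maximal clique $\Omega$ of $G'$ is convex.

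Let $v\notin\Omega$, and let $C$ be the component of $V-\Omega$ containing $v$, so that $N[v]\subseteq N[C]$.
By Theorem~\ref{thm:pmc}, there is $z\in\Omega-N(C)$, and then $z\notin N[v]$.
Let $x\in\Omega-N[v]$ with $x\neq z$.
By Theorem~\ref{thm:pmc} again, $x$ is adjacent to $z$, or $x,z\in N(C')$ for a component $C'$ of $V-\Omega$.
In the latter case $C'\neq C$, so $C'$ is disjoint from $N[v]$.
In both cases, $x$ lies in the component of $V-N[v]$ that contains $z$.
Therefore $v$ splits no two vertices of $\Omega$.
\end{proof}

\section{Decomposition along an independent set}
\label{sec:decomposition}

From now on, we also fix an integer $k\geq 1$.
A \emph{border} is a set of the form $N(v)$ or $N(C)$, where $v\in V$ and $C$ is a component of $V-N[v]$.
There are at most $n^2$ borders.
Let $\famS$ be the family of all unions of at most $k$ borders, including the empty set.
It has at most $(n^2+1)^k$ members and can be listed in time $n^{\Oh(k)}$.
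A \emph{barrier} is a set of the form
\[S\cup K,\qquad\text{where $S\in\famS$, $K$ is convex, and $\an(K)\leq k$.}\]
There can be exponentially many barriers; for instance, every clique is one.

A bag provided by Lemma~\ref{lem:convex-bags} may contain many vertices of an independent set $I$, just as a vertical line may meet many pairwise disjoint filaments.
We want bags that are almost disjoint from $I$.
For filaments, we would draw vertical lines only between the outermost members of $I$ and then recurse inside each of them.
The proof below imitates this without a representation: the role of the outermost members is played by an asteroidal subset of $I$.

\begin{lemma}
\label{lem:decomposition}
Suppose that\/ $G$ has tree-asteroidal number at most\/ $k$, and let\/ $I$ be a non-empty independent set.
Then\/ $G$ has a tree decomposition with at most\/ $n$ nodes such that
\begin{enumerate}
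\item\label{item:good} every bag is a barrier disjoint from\/ $I$ or is equal to\/ $N[v]$ for some\/ $v\in I$;
\item\label{item:once} every vertex of\/ $I$ belongs to the bag of exactly one node.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(T,\{B_t\})$ be a tree decomposition given by Lemma~\ref{lem:convex-bags}.
Call a tree decomposition of an induced subgraph of $G$ \emph{good} if it satisfies \ref{item:good}, with barriers and neighborhoods taken in $G$.
Call a connected set $C$ \emph{resolved} if $G[N[C]]$ has a good tree decomposition with a bag containing $N(C)$.

We will use the usual way of \emph{gluing} tree decompositions.
Let $P\subseteq W\subseteq V$, and consider a good tree decomposition of $G[P]$.
Suppose that every component $D$ of $W-P$ is resolved and that $N(D)$ lies in a bag of this decomposition.
For each $D$, join such a bag by a tree edge to a bag containing $N(D)$ in the decomposition of $G[N[D]]$.
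This extends the decomposition of $G[P]$ to a good tree decomposition of $G[W]$.

We prove, by induction on $|C|$, that for every $u\in I$, every component $C$ of $V-N[u]$ is resolved.
For $v\in I\cap C$, let $C_v$ be the component of $V-N[v]$ containing $u$.
For each inclusion-minimal member of the family $\{C_v\colon v\in I\cap C\}$, choose one vertex $v$ that gives rise to it.
Let $Q$ consist of the chosen vertices and $u$.
Put
\[C_u=C\qquad\text{and}\qquad P=\bigcap_{v\in Q}N[C_v].\]
The set $P$ is contained in $N[C]$, and it is convex by Lemma~\ref{lem:neighborhood}.
Note that $N(C_v)\subseteq N(v)$ and $v\notin N[C_v]$ whenever $C_v$ is defined.
We establish four claims.

\begin{enumerate}[label=\upshape{(\alph*)}, series=claims]
\item\label{claim:asteroidal}
We have $Q-\{v\}\subseteq C_v$ for every $v\in Q$; in particular, $Q$ is asteroidal.
\end{enumerate}
By definition, $Q-\{u\}\subseteq C_u$, and $u\in C_v$ for $v\neq u$.
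Suppose that $v,v'\in Q-\{u\}$ are distinct and $v'\notin C_v$.
As $I$ is independent, $v'$ lies in another component of $V-N[v]$, so $C_v$ is disjoint from $N[v']$.
Since $C_v$ is connected and contains $u$, we get $C_v\subseteq C_{v'}$.
This is impossible, because $C_v$ and $C_{v'}$ are distinct minimal members of the family.

\begin{enumerate}[resume*=claims]
\item\label{claim:P}
We have $N(C_v)\subseteq P$ for every $v\in Q$, and $P\cap I=\emptyset$.
\end{enumerate}
For $v'\in Q-\{v\}$, claim~\ref{claim:asteroidal} gives $v\in C_{v'}$, so $N(C_v)\subseteq N(v)\subseteq N[C_{v'}]$.
This proves the first statement.
Suppose $x\in P\cap I$.
Then $x\in N[C]$, and $x\notin N(C)$ because $N(C)\subseteq N(u)$.
So $x\in I\cap C$, and there is $v\in Q-\{u\}$ with $C_v\subseteq C_x$.
Hence $x\in P\subseteq N[C_v]\subseteq N[C_x]$, a contradiction.

\begin{enumerate}[resume*=claims]
\item\label{claim:bags}
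The graph $G[P]$ has a good tree decomposition in which each set $N(C_v)$ with $v\in Q$ is contained in a bag.
\end{enumerate}
Use the tree $T$ with the bags
\[B'_t=(B_t\cap P)\cup\bigcup_{v\in Q\cap B_t}N(C_v).\]
By \ref{claim:P}, they are contained in $P$ and disjoint from $I$.
They cover all vertices and edges of $G[P]$, and each $N(C_v)$ lies in one of them.
For a vertex $x$, let $T_x$ be the subtree formed by the nodes $t$ with $x\in B_t$.
If $x\in P$, then the nodes $t$ with $x\in B'_t$ form the union of $T_x$ and of the subtrees $T_v$ with $v\in Q$ and $x\in N(C_v)$.
Every such $v$ is adjacent to $x$, so $T_v$ meets $T_x$, and the union is a subtree.
Finally, $|Q\cap B_t|\leq k$ by \ref{claim:asteroidal}, and $B_t\cap P$ is convex with $\an(B_t\cap P)\leq k$.
Thus $B'_t$ is a barrier.

\begin{enumerate}[resume*=claims]
\item\label{claim:components}
Every component $D$ of $N[C]-P$ is resolved and satisfies $N(D)\subseteq N(C_v)$ for some $v\in Q$.
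\end{enumerate}
Since $N(C)\subseteq P$, we have $D\subseteq C$, and $D$ is a component of $V-P$.
Some vertex of $D$ lies outside $N[C_v]$ for some $v\in Q$.
Here $v\neq u$, so $v\in I\cap C$.
As $D$ is connected and avoids $N(C_v)\subseteq P$, all of $D$ lies in $V-N[C_v]$.
The latter set is contained in $V-P$, so $D$ is one of its components.
Therefore
\[N(D)\subseteq N(C_v)\subseteq N(v).\]
If $v\notin D$, then $v$ lies in another component of $V-N[C_v]$, so $D$ is disjoint from $N[v]$.
Then $D$ is a component of $V-N[v]$ contained in $C-\{v\}$, and it is resolved by induction.
If $v\in D$, then $N(D)\subseteq N[v]\subseteq N[D]$.
Every component of $N[D]-N[v]$ is then contained in $D-\{v\}$ and has all its neighbors in $N[v]$.
It is thus a component of $V-N[v]$ smaller than $C$, and it is resolved by induction.
Gluing these components to the single bag $N[v]$ shows that $D$ is resolved.

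By \ref{claim:bags} and \ref{claim:components}, gluing gives a good tree decomposition of $G[N[C]]$ with a bag containing $N(C_u)=N(C)$.
This completes the induction.

Now pick any $u\in I$ and glue all components of $V-N[u]$ to the single bag $N[u]$, obtaining a good tree decomposition of $G$.
While some bag is contained in the bag of an adjacent node, contract the tree edge between the two nodes and keep the larger bag.
The result is still good.
If we root it anywhere, then every bag has a vertex that is absent from the parent bag (or the bag is the non-empty root bag), and these vertices are distinct, so there are at most $n$ nodes.
By \ref{item:good}, every bag containing a vertex $v\in I$ is equal to $N[v]$.
Since adjacent nodes have distinct bags, \ref{item:once} follows.
\end{proof}

\section{Representative families}
\label{sec:representative}

The algorithm will not know which barriers occur in Lemma~\ref{lem:decomposition}, so it has to be prepared for all of them.
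To see how this is possible, suppose first that the barrier is a clique $K$.
An independent set $J$ has at most one vertex in $K$, so the indicator of $J\cap K=\emptyset$ equals $1-|J\cap K|$, an affine function of the incidence vector of $J$.
This is the familiar fact that the clique versus independent set matrix has low rank; cf.~\cite{Yan91}.
A convex set $K$ with $\an(K)\leq k$ can meet $J$ in many vertices.
However, this intersection is generated by at most $k$ of them, and Möbius inversion provides a substitute for the formula above.

For an independent set $J$, define
\[\famY(J)=\{J\cap\conv(Q)\colon Q\subseteq J\text{ and }|Q|\leq k\}.\]
This family contains $\emptyset$, has at most $(n+1)^k$ members, and can be listed in time $n^{\Oh(k)}$.
A \emph{trimming} of $J$ is a set of the form $J-(S\cup Y)$ with $S\in\famS$ and $Y\in\famY(J)$.

\begin{lemma}
\label{lem:trace}
If\/ $J$ is independent and\/ $K$ is convex with\/ $\an(K)\leq k$, then\/ $J\cap K\in\famY(J)$.
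Consequently, $J-Z$ is a trimming of\/ $J$ for every barrier\/ $Z$.
\end{lemma}

\begin{proof}
Let $Q$ be an inclusion-minimal subset of $J\cap K$ with $J\cap K\subseteq\conv(Q)$.
Since $K$ is convex, $\conv(Q)\subseteq K$, and so $J\cap\conv(Q)=J\cap K$.
If some $v\in Q$ splits two other members of $Q$, then $\conv(Q-\{v\})=\conv(Q)$, contrary to minimality.
Hence $Q$ is an asteroidal subset of $K$, and $|Q|\leq k$.
\end{proof}

Consider the vector space over $\setF_2$ whose coordinates are indexed by the pairs $(S,Q)$ with $S\in\famS$, $Q\subseteq V$, and $|Q|\leq k$.
Its dimension $d$ is at most $(n^2+1)^k(n+1)^k$.
We write $[\pi]$ for $1$ if the statement $\pi$ holds and for $0$ otherwise.

\begin{lemma}
\label{lem:linear}
Given an independent set\/ $J$, one can compute in time\/ $n^{\Oh(k)}$ a vector\/ $\varphi(J)\in\setF_2^d$ so that the following holds.
For every barrier\/ $Z$, there is a linear map\/ $\lambda_Z\colon\setF_2^d\to\setF_2$ such that
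\[\lambda_Z(\varphi(J))=[J\cap Z=\emptyset]\qquad\text{for all independent sets\/ $J$.}\]
\end{lemma}

\begin{proof}
For every $Y\in\famY(J)$, fix a set $Q_Y\subseteq J$ of size at most $k$ with $Y=J\cap\conv(Q_Y)$.
The sets $Q_Y$ are pairwise distinct.
Since $Q_Y\subseteq Y\subseteq\conv(Q_Y)$, every convex set $K$ satisfies
\begin{equation}
\label{eq:generator}
Q_Y\subseteq K\quad\text{if and only if}\quad Y\subseteq J\cap K.
\end{equation}
Going through $\famY(J)$ in order of increasing size, define values $\mu(Y)\in\setF_2$ so that
\begin{equation}
\label{eq:moebius}
\sum_{Y'\in\famY(J),\;Y'\subseteq Y}\mu(Y')=[Y=\emptyset]\qquad\text{for all $Y\in\famY(J)$.}
\end{equation}
Put $c_J(Q_Y)=\mu(Y)$ for $Y\in\famY(J)$, and put $c_J(Q)=0$ for all other sets $Q\subseteq V$ of size at most $k$.
Define
\[\varphi(J)_{S,Q}=[J\cap S=\emptyset]\cdot c_J(Q).\]
All of this takes time $n^{\Oh(k)}$.

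Let $Z=S\cup K$, where $S\in\famS$ and $K$ is convex with $\an(K)\leq k$.
Let $\lambda_Z$ be the sum of the coordinates $(S,Q)$ over all $Q\subseteq K$ with $|Q|\leq k$.
This map does not depend on $J$.
By \eqref{eq:generator},
\[\lambda_Z(\varphi(J))=[J\cap S=\emptyset]\cdot\sum_{Y\in\famY(J),\;Y\subseteq J\cap K}\mu(Y).\]
By Lemma~\ref{lem:trace}, we can apply \eqref{eq:moebius} to $J\cap K$, so the last sum equals $[J\cap K=\emptyset]$.
\end{proof}

Let $\w$ assign weights to the vertices, and let $\w(J)$ denote the total weight of a set $J$.
Let $\famB$ be a family of independent sets.
A subfamily $\famA\subseteq\famB$ \emph{represents} $\famB$ if for every barrier $Z$ and every $J\in\famB$ disjoint from $Z$, there is $J'\in\famA$ disjoint from $Z$ with $\w(J')\geq\w(J)$.

\begin{lemma}[cf.~\cite{BCKN15}]
\label{lem:reduce}
Given a family\/ $\famB$ of independent sets, a subfamily of size at most\/ $d$ that represents\/ $\famB$ can be computed in time polynomial in\/ $|\famB|$, $n^k$, and the bit length of the weights.
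\end{lemma}

\begin{proof}
Scan $\famB$ in order of non-increasing weight.
Keep a set $J$ if $\varphi(J)$ is not in the span of the vectors of the sets kept so far, which can be tested by Gaussian elimination.
At most $d$ sets are kept.
For every $J\in\famB$, we have $\varphi(J)=\varphi(J_1)+\cdots+\varphi(J_m)$ for some kept sets $J_1,\ldots,J_m$, each of weight at least $\w(J)$.
If $J$ is disjoint from a barrier $Z$, then $\lambda_Z(\varphi(J))=1$.
Hence $\lambda_Z(\varphi(J_i))=1$ for some $i$, which means that $J_i$ is disjoint from $Z$.
\end{proof}

\section{Maximum independent set}
\label{sec:mis}

We may assume that the weights are non-negative integers: clear the denominators, replace negative weights by $0$, and remove vertices of weight $0$ from the final answer.

For independent sets $J$ and $J'$, define their \emph{crossover} $J\vee J'$ as follows.
For every component $D$ of $J\cup J'$, take the heavier of $J\cap D$ and $J'\cap D$, breaking ties arbitrarily, and let $J\vee J'$ be the union of the sets taken.
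It is an independent subset of $J\cup J'$.
If $N(W)$ is disjoint from $J\cup J'$ for some $W\subseteq V$, then every component of $J\cup J'$ is contained in $W$ or disjoint from $W$, and hence
\begin{equation}
\label{eq:crossover}
\w(J\vee J')\geq\w(J)-\w(J\cap W)+\w(J'\cap W).
\end{equation}

Thus a crossover achieves what would be gained by copying $J'$ into $J$ on $W$, without our having to know $W$.
This is how the algorithm imitates dynamic programming on the tree decomposition from Lemma~\ref{lem:decomposition}.
The table entry of a node is the heaviest stored set that avoids the barrier of that node.
Trimming and crossover pass the good part of an entry to an adjacent node, and Lemma~\ref{lem:reduce} keeps the table small without making any entry lighter.

\begin{algorithm}
\leavevmode
\begin{enumerate}[label=\arabic*., ref=\arabic*]
\item Start with $\famA=\{\emptyset\}$.
\item\label{step:round} Perform $2n^2\lceil\log_2(n\w(V)+1)\rceil$ \emph{rounds}, each consisting of two operations:
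\begin{itemize}
\item let $\famB$ consist of the members of $\famA$ and all sets $J\vee J'$, where $J\in\famA$, and $J'$ is a one-vertex set or a trimming of a member of $\famA$;
\item replace $\famA$ by the subfamily representing $\famB$ given by Lemma~\ref{lem:reduce}.
\end{itemize}
\item Return a heaviest member of $\famA$.
\end{enumerate}
\end{algorithm}

An entry may be displaced by a heavier set that is worse on some branch of the decomposition, so a plain induction from the leaves does not prove correctness.
We show instead that the total deficit of all entries decreases geometrically.

\begin{lemma}
\label{lem:correct}
If\/ $G$ has tree-asteroidal number at most\/ $k$, then the algorithm returns an independent set of maximum weight.
\end{lemma}

\begin{proof}
Let $I$ be a non-empty independent set of maximum weight, and let $(T,\{X_t\})$ be a tree decomposition given by Lemma~\ref{lem:decomposition}.
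For every node $t$, put $Z_t=X_t-I$.
This set is a barrier, as it is either a bag that is a barrier or a border $N(v)$.
Since no vertex of $I$ lies in two bags,
\begin{equation}
\label{eq:adhesion}
X_s\cap X_t\subseteq Z_s\cap Z_t\qquad\text{for all distinct nodes $s$ and $t$.}
\end{equation}

Let $a_t$ be the maximum weight of a member of $\famA$ disjoint from $Z_t$.
Initially $a_t=0$.
Since $\famA\subseteq\famB$ and the new family represents $\famB$, the value $a_t$ stays well defined and never decreases.
It never exceeds $\w(I)$.
Put
\[\Phi=\sum_{t}\bigl(\w(I)-a_t\bigr).\]

Consider one round.
Let $\famA$, $a_t$, and $\Phi$ refer to its beginning, and let $g\geq 0$ be the largest increase of any of the values $a_t$ during the round.
For every node $t$, choose $J_t\in\famA$ disjoint from $Z_t$ with $\w(J_t)=a_t$.
We make the following observation.
\begin{enumerate}[label=($*$)]
\item\label{item:gain}
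Let $J'$ be a one-vertex set or a trimming of a member of $\famA$, and let $W\subseteq V$.
If $J'\cap Z_t=\emptyset$ and $N(W)\subseteq Z_t$, then $\w(J'\cap W)\leq\w(J_t\cap W)+g$.
\end{enumerate}
Indeed, $J_t\vee J'$ belongs to $\famB$ and is disjoint from $Z_t$.
As the new family represents $\famB$, we have $\w(J_t\vee J')\leq a_t+g$, and \ref{item:gain} follows from \eqref{eq:crossover}.

Root $T$ at an arbitrary node $r$.
Let $V_t$ be the union of the bags of $t$ and its descendants, and let
\[\delta_t=\w(I\cap V_t)-\w(J_t\cap V_t).\]
The set $V_t$ is partitioned into $X_t$ and the sets $W_s=V_s-X_t$, where $s$ ranges over the children of $t$.
We bound the contribution of each part to $\delta_t$.

If $X_t$ is disjoint from $I$, then it contributes at most $0$.
Otherwise, $I\cap X_t=\{v\}$ and $Z_t=N(v)$ for some vertex $v$.
Then \ref{item:gain} with $J'=W=\{v\}$ shows that $X_t$ contributes at most $g$.

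Let $s$ be a child of $t$.
By the definition of a tree decomposition, both $N(W_s)$ and $V_s-W_s$ are contained in $X_s\cap X_t$.
By \eqref{eq:adhesion}, it follows that
\[N(W_s)\subseteq Z_t,\qquad I\cap W_s=I\cap V_s,\qquad J_s\cap W_s=J_s\cap V_s.\]
By Lemma~\ref{lem:trace}, the set $J'=J_s-Z_t$ is a trimming of $J_s$.
Since $W_s$ is disjoint from $Z_t$, we have $J'\cap W_s=J_s\cap V_s$.
Now \ref{item:gain} with $W=W_s$ gives $\w(J_s\cap V_s)\leq\w(J_t\cap W_s)+g$, and therefore
\[\w(I\cap W_s)-\w(J_t\cap W_s)\leq\delta_s+g.\]

Altogether, $\delta_t\leq g+\sum_s(\delta_s+g)$, with the sum taken over the children $s$ of $t$.
Unfolding this inequality from the root, we collect one term $g$ for every node and one for every edge of $T$.
Hence $\w(I)-a_r=\delta_r\leq 2ng$.
The root $r$ was arbitrary, so $\Phi\leq 2n^2g$.
Since the round decreases $\Phi$ by at least $g$, the new value is at most $(1-1/(2n^2))\Phi$.

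It follows that any $2n^2$ consecutive rounds reduce $\Phi$ to at most half of its value.
Initially $\Phi\leq n\w(V)$, so $\Phi<1$ after step~\ref{step:round}.
As $\Phi$ is a non-negative integer, it is then $0$, and $\famA$ contains a set of weight $\w(I)$.
\end{proof}

On every input, all sets handled by the algorithm are independent, and $|\famA|\leq d=n^{\Oh(k)}$ at all times.
Every member of $\famA$ has $n^{\Oh(k)}$ trimmings, so $|\famB|\leq n^{\Oh(k)}$.
The number of rounds is polynomial in $n$ and $b$.
Thus the running time is $n^{\Oh(k)}b^{\Oh(1)}$, and Lemma~\ref{lem:correct} completes the proof of Theorem~\ref{thm:main}.
Combining that theorem with Lemma~\ref{lem:overlap} gives the following.

\begin{theorem}
\label{thm:overlap}
For every fixed\/ $h$, a maximum weight independent set can be found in polynomial time in every overlap graph over a graph of tree-independence number at most\/ $h$, with neither that graph nor the partial order given as input.
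\end{theorem}

Theorem~\ref{thm:filament} is a special case of Theorem~\ref{thm:overlap} with $h=1$.

\section{Concluding Remarks}
\label{sec:conclusion}

An intersection graph of connected subgraphs of a graph of treewidth $t$ has tree-independence number at most $t+1$: replace each bag by the set of subgraphs that meet it.
So Theorem~\ref{thm:overlap} also covers overlap graphs of connected subgraphs of graphs of bounded treewidth.
It covers the directed frame graphs of~\cite{RW24} as well, for which the algorithm in~\cite{RW24} requires the nesting relation as input.
Indeed, they are overlap graphs of filled rectangles with the property that, of any two intersecting rectangles, the one that starts further left contains the left side of the other.
Removing the rectangles from right to left by their left sides is then a perfect elimination order, so the intersection graph is chordal.

The packing problems of Cameron and Hell~\cite{CH06}, such as maximum weight induced matching, can be solved in the same way.
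Given a list of weighted connected sets in $G$, form a graph $G'$ on that list in which two sets are adjacent if they intersect or are joined by an edge.
Replacing every bag $B$ of a tree decomposition of $G$ by the listed sets that meet $B$ gives a tree decomposition of $G'$.
If some sets in the new bag form an asteroidal set of $G'$, then picking a vertex of $B$ from each of them gives an asteroidal set of $G$.
Thus the tree-asteroidal number of $G'$ is at most that of $G$, and Theorem~\ref{thm:main} applies to $G'$.

The degree of the polynomial in Theorem~\ref{thm:main} must grow with $k$ unless $\mathsf{FPT}=\mathsf{W[1]}$.
This is because a graph partitioned into $k$ cliques has tree-asteroidal number at most $k$, and deciding whether it has an independent set of size $k$ is the standard $\mathsf{W[1]}$-hard multicolored independent set problem.

Our algorithm does not certify that its answer is optimal, and on a graph outside the class it may return a lighter set without noticing.
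In other words, we have not shown it to be robust in the sense of Raghavan and Spinrad~\cite{RS03}.
The condition $\an(B)\leq k$ can be checked in time $n^{\Oh(k)}$, so a positive answer to the next question would yield a robust algorithm.
Its analog for the tree-independence number is known to hold~\cite{DFG+24}.

\begin{problem}
Is there a function $f$ such that for every fixed $k$, given a graph of tree-asteroidal number at most $k$, one can find in polynomial time a tree decomposition with $\an(B)\leq f(k)$ for all bags $B$?
\end{problem}

Finally, for outerstring graphs, Keil, Mitchell, Pradhan, and Vatshelle~\cite{KMPV17} compute a maximum weight independent set in time polynomial in the size of a given representation.
Theorem~\ref{thm:filament} removes the representation only for the subclass of interval filament graphs, and we do not settle the general question.

\begin{problem}[{\cite{AOX24}}]
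Can a maximum independent set in an outerstring graph be found in polynomial time from the graph alone?
\end{problem}

\end{document}
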